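\documentclass[aps,pra,twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\frms{\Phi_\text{rms}}
\def\tt{\tilde\tau}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Quadratic Growth of Frequency Information in Statistically Polarized Nano-NMR\\ with a Single NV Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an unpolarized liquid, quantum heterodyne detection (Qdyne) gives Fisher information about the Larmor frequency that grows with the measurement time as $T\log T$. We show that no protocol improves this law while the nuclei are treated as a classical Gaussian field, and that the same sensor reaches $T^2$ once it acts on the sample. Polarization deposited by one NV center spreads into a cloud whose free induction decay falls as $t^{-1/2}$, whereas spin noise correlations fall as $t^{-3/2}$. We derive this from a microscopic model of diffusing quantum spins, with back-action bounded at all times, and construct an estimator whose root-mean-squared error decreases as $1/T$.
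\end{abstract}

\maketitle

A shallow nitrogen-vacancy (NV) center detects the statistical polarization of a few thousand nuclei \cite{Staudacher,Mamin}, and synchronized readout frees its frequency resolution from its own coherence time \cite{Schmitt,Boss,Glenn}. In a liquid, the remaining obstacle is diffusion. The signal of a sensor at depth $d$ decorrelates in a time $T_D=d^2/D$, with $D$ the diffusion coefficient, leaving a tail proportional to $t^{-3/2}$ \cite{Cohen,Oviedo,PowerLaw}. Staudenmaier \textit{et al.} \cite{Source} showed that Qdyne exploits this tail better than correlation spectroscopy \cite{Laraoui}. For the frequency offset $\delta$ they obtained the Fisher information
\be
I_\delta^\mathrm{Qdyne}\approx\epsilon^2\frms^4\,\frac{T_D^3\,T\log\delta T}{\tt^2},\qquad \epsilon=\frac{c^2}{4\eta+c^2},
\label{source}
\ee
where $\frms$ is the root-mean-squared phase per measurement, $\tt$ the sampling period, $\eta$ the mean photon number and $c$ the contrast. Later work has added quantum memories \cite{Spohn,Maier}, compared protocols in a common framework \cite{Paul}, and found quantum limits for stochastic fields \cite{Dey}. To our knowledge, $T\log T$ remains the fastest growth established for one sensor and a freely diffusing, unpolarized sample.

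A uniformly polarized sample avoids diffusion broadening altogether \cite{Glenn,Grafenstein}, but it requires a bulk source of polarization. NV centers can themselves polarize a liquid \cite{Acebal,Shagieva}, and Schwartz \textit{et al.} \cite{Schwartz} proposed to alternate this transfer with Qdyne detection, under the name Hyperdyne. They noted that a single NV center could play both roles, with a much smaller gain because the polarized nuclei diffuse away. For static nuclei, sensor-induced polarization has also been used in spectroscopy and metrology \cite{Sasaki,Tratzmiller}.

In this Letter, we show that the single-NV version of that sequence changes the scaling law. The sequence is due to Ref.~\cite{Schwartz}. Our contribution is the shape of its signal, a proof that its information grows at least as $T^2$, and an estimator that realizes this rate. We also show that no manipulation of the sensor reaches it within the signal model of Ref.~\cite{Source}. The results are analytical, and Appendices~\ref{AppKernel}--\ref{AppEst} contain the derivations.

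\textit{Sensor and sample.}--- Spin-$1/2$ nuclei form a Poisson gas of density $\rho$ above a reflecting (100) diamond surface and diffuse independently. Their spins are initially maximally mixed. The bias field lies along the NV axis, which defines the spin axis $z$. We write $N=\rho d^3$, typically $10^3$--$10^5$.

Each cycle of period $\tt$ contains one interaction block and a reset of the sensor. As in Ref.~\cite{Source}, motion and detuning are neglected within a block, and pulses are ideal. Between blocks the nuclei diffuse and precess by $\delta\tt$. Nuclear relaxation is added later.

A nucleus at $r$ has complex transverse dipolar coupling $a(r)=a_0u(r)$, with $u$ given in Appendix~\ref{AppKernel}. We identify $a$ with the vector $\vec a=(\mathrm{Re}\,a,\mathrm{Im}\,a,0)$. Let $S$ and $\sigma^k$ be Pauli operators of the sensor and of nucleus $k$. A dynamical decoupling block applies
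\be
e^{-iS_z\hat\Phi/2},\qquad \hat\Phi=\sum_k\vec a(r_k)\cdot\vec\sigma^k ,
\label{probe}
\ee
for which $\frms^2=5\pi Na_0^2/24$ \cite{Pham}. In Qdyne the sensor starts along $x$, and measuring $S_y$ gives $y=\pm1$. The detector records a Poisson photon number of mean $\eta+cy/2$.

A Hartmann-Hahn block of the same duration applies, in the dressed basis,
\be
e^{-i(S_-W+S_+W^\dagger)},\qquad W=\frac{\pi}{4}\sum_k a^*(r_k)\,\sigma_+^k .
\label{pump}
\ee
The sensor starts in $|\!\uparrow\rangle$ and may give one quantum to the liquid. For an unpolarized sample it does so with a probability $p_0$ that satisfies
\be
p_0\ge\nu-\tfrac23\nu^2-K/N,\qquad \nu=\pi^2\frms^2/32 .
\label{pzero}
\ee
Throughout, we fix $0<\frms\le2$ and $T_D/\tt$. The symbol $K$ denotes constants that depend only on these two numbers, and $N$ exceeds such a constant. In particular, $K$ never depends on $T$.

\textit{Passive detection.}--- The model behind Eq.~(\ref{source}) replaces $\hat\Phi$ by a classical Gaussian variable with covariance $\frms^2C(t/T_D)\cos\delta t$, where $C(z)\le C_\infty z^{-3/2}$ and $C_\infty=32/(15\sqrt\pi)$. No sensor can learn more than an observer who is given both quadratures of this field in every cycle. Bounding that observer's information gives (Appendix~\ref{AppPassive})
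\be
I_\delta^\mathrm{passive}\le\frac{2C_\infty^2}{\lambda_0^2}\,\frac{T_D^3T}{\tt^2}\left(1+\log\frac{T}{\tt}\right),
\label{passive}
\ee
with $\lambda_0>0$ depending only on $T_D/\tt$. This covers perfect readout, quantum memories and adaptive control. Qdyne therefore has the best possible growth with $T$ in that model, and a faster law must come from an effect that the model omits.

\textit{Pumped Qdyne.}--- We divide a run of duration $T=2M\tt$ into two halves. The first consists of $M$ pump cycles, Eq.~(\ref{pump}). A global $\pi/2$ pulse then rotates the nuclear polarization from $z$ into the transverse plane, at azimuth $\varphi$. The second half consists of $M$ Qdyne cycles at times $t=l\tt$ after the pulse.

The gain has a simple origin. A quantum deposited a time $s$ ago has spread over a volume $(Ds)^{3/2}$, and its field at the sensor is proportional to $s^{-3/2}$. Unlike spin noise, all deposited quanta have the same sign. Their fields add, and $\int_t^{t+T/2}s^{-3/2}ds$ is of order $t^{-1/2}$.

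This argument ignores saturation near the sensor, the correlations that the sensor creates among nuclei, and measurement back-action. All three act throughout the run, so they must be bounded uniformly in $T$. That is possible because diffusion in three dimensions is transient: a nucleus is rotated, on average, by a total angle of at most $KN^{-1/2}$, however long the experiment lasts.

For $T/20\le t\le T/2$ we find (Appendices~\ref{AppPump} and \ref{AppRead})
\begin{align}
\langle y(t)\rangle&=A(t)\left[\cos(\delta t+\varphi)+\mathcal E\right],\label{fid}\\
A(t)&=\frac{8p_0\frms e^{-\frms^2/2}}{\pi\sqrt{15N}}\frac{T_D^{3/2}}{\tt}\left[\frac1{\sqrt t}-\frac1{\sqrt{t+T/2}}\right].\nonumber
\end{align}
Both $|\mathcal E|$ and $|\partial_\delta\mathcal E|/t$ are at most $KN^{-1/2}+o(1)$. Here $o(1)$ vanishes as $T\to\infty$ at fixed $N$, uniformly in $t$, $\delta$ and $\varphi$.

A cycle at time $t$ thus contributes information of order $\epsilon t^2A^2\propto t$, and the sum over cycles is quadratic. After accounting for all correlations between readouts, we obtain our main result. For every fixed $\delta$ with $\delta\tt\notin\pi\mathbb Z$, the photon record of one run satisfies
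\begin{align}
I_\delta^\mathrm{pump}\ge{}&\frac{8\kappa}{15\pi^2}\,
\frac{\epsilon\,p_0^2\,\frms^2e^{-\frms^2}}{N\,(1+3\epsilon\frms^2T_D/\tt)}
\left(\frac{T_D}{\tt}\right)^{3}T^2\nonumber\\
&\times\left[1-KN^{-1/2}-o(1)\right],
\label{main}
\end{align}
where
\be
\kappa=\int_{1/10}^1x\left(1-\sqrt{\frac{x}{1+x}}\right)^2dx\approx0.075 .
\ee

Equation~(\ref{main}) improves on Eq.~(\ref{source}) in two ways. It grows faster by a factor $T/\log T$, so it eventually exceeds the limit (\ref{passive}) on every passive protocol, even with poor readout. It is also linear in the small efficiency $\epsilon$, because the frequency appears in the mean photon number and not only in its correlations. The price is the factor $1/N$, which explains why the effect is absent from the classical-field model.

\textit{Estimation and comparison.}--- A large Fisher information does not by itself guarantee a small error. This matters here, since the signal-to-noise ratio of a single run can be low. We therefore combine runs of geometrically increasing length, following the idea of multiscale phase estimation \cite{Higgins,Kimmel}. Suppose that each run starts from an unpolarized sample, and that $\delta$ is known to lie in a sufficiently narrow interval, independent of $T$. Appendix~\ref{AppEst} gives an estimator with
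\be
\E(\hat\delta-\delta)^2\le K'/T^2
\label{mse}
\ee
throughout that interval. Here $T$ is the total duration of all runs, and $K'$ depends on the sensor and sample but not on $T$. By comparison, Eq.~(\ref{passive}) and the Cram\'er-Rao bound allow at best $1/(T\log T)$.

Nuclear relaxation limits the useful run length. For isotropic relaxation with time constant $T_n\ge T$, Eq.~(\ref{main}) holds with an extra factor $e^{-2T/T_n}$ (Appendix~\ref{AppEst}). The information per unit time is then at least proportional to $T_n$, while that of passive protocols is at most proportional to $\log T_n$.

To locate the crossover, we divide the leading term of Eq.~(\ref{main}) by Eq.~(\ref{source}), for $\epsilon\ll1$:
\be
R_\delta\approx4\times10^{-3}\,\frac{p_0^2\,e^{-\frms^2}}{\epsilon N\frms^2}\,\frac{T}{\tt\log\delta T}.
\ee
We take $\eta=0.035$ and $c=0.01$ from Ref.~\cite{Source}, together with $\frms=1$, $p_0=0.245$, $\rho=60\,\mathrm{nm}^{-3}$ and $\delta/2\pi=1$\,kHz. Then $R_\delta=1$ at $T\approx1$\,s for $d=3$\,nm and $\tt=8\,\mu$s, and at $T\approx80$\,s for $d=8$\,nm and $\tt=25\,\mu$s. Equation~(\ref{source}) omits an attenuation factor $e^{-2\frms^2}$, whose inclusion shortens both times by about an order of magnitude.

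These figures are leading-order estimates, since we have not evaluated $K$. The nuclei must stay coherent for comparable times, so we do not claim a gain for the immersion oil experiments of Ref.~\cite{Source}. The favorable setting is a very shallow NV center with long-lived nuclei, at a field low enough for thermal polarization to be negligible.

\textit{Conclusions.}--- The $T\log T$ law is the limit of passive detection, but it is not a limit imposed by diffusion. With the same sensor, the same photon counting and one radio-frequency pulse per run, an initially unpolarized liquid yields information growing at least as $T^2$, and a frequency error falling as $1/T$. No confinement or external polarizer is needed. Whether any single-sensor protocol can exceed $T^2$ in the microscopic model remains open.

\appendix
\onecolumngrid

\section{Diffusion of the dipolar kernel}\label{AppKernel}

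We measure lengths in units of $d$, so the density is $N$ and $|a|\le KN^{-1/2}|u|$. Positions are $r=(\mathbf x,x_3)$ with $x_3>0$, and the sensor is at $r_0=(0,0,-1)$. Let $P$ be the reflecting diffusion propagator for one cycle, and let $z_m=m\tt/T_D$.

The sample consists of the nuclei that start within a distance $L$ of the sensor, so all spin systems below are finite. We take $L\to\infty$ first, at fixed $T$. The spatial integrals used below converge absolutely, and we write them at $L=\infty$.

For a function $f$ of one trajectory, define $\cN[f]=\E\sum_kf_k=N\int dr\,\E_r f$. We use the Poisson identities \cite{Last}
\be
\E\sum_{k\ne k'}f_kg_{k'}=\cN[f]\,\cN[g],\qquad \E\prod_kf(r_k)=e^{-N\int(1-f)} .
\label{poisson}
\ee

The NV axis is $\hat n=(\sqrt{2/3},0,1/\sqrt3)$, and $\hat e=(-1/\sqrt3,-i,\sqrt{2/3})$ combines the two transverse spin axes. For a block of duration $\tau$, we have $a_0=\mu_0\hbar\gamma_e\gamma_n\tau/(4\pi^2d^3)$ and
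\be
u(r)=(\hat n\cdot\nabla)(\hat e\cdot\nabla)\frac1{|r-r_0|}
=\int\frac{d^2k}{2\pi}\,k\,\Lambda(\hat k)\,e^{i\mathbf k\cdot\mathbf x-k(x_3+1)},
\qquad
\Lambda=(i\hat k\cdot\hat n-n_3)(i\hat k\cdot\hat e-e_3).
\ee
The angular averages of $\Lambda$ and $|\Lambda|^2$ are $1/\sqrt2$ and $5/6$. The latter gives $\int|u|^2=5\pi/24$. With $\xi$ a standard normal variable,
\be
P^mu(r)=\int\frac{d^2k}{2\pi}\,k\,\Lambda\,e^{i\mathbf k\cdot\mathbf x-k-k^2z_m}\;\E\,e^{-k|x_3+\sqrt{2z_m}\,\xi|}.
\ee
Rescaling $k\to k/\sqrt{z_m}$ and using dominated convergence gives
\be
\sup_r|P^mu|\le Km^{-3/2},\qquad
\lim_{m\to\infty}z_m^{3/2}P^mu(r)=\frac1{\sqrt2}\int_0^\infty k^2\,\mathrm{erfc}(k)\,dk=\frac1{3\sqrt{2\pi}}
\label{tail}
\ee
for each $r$. A cosine transform in $x_3$ gives the correlation envelope of Ref.~\cite{Cohen} in the form
\be
C(z_m)=\frac{\int u^*P^mu}{\int|u|^2},\qquad
C(z)=\frac{16}{\pi}\int_0^\infty\!\!dk\int_0^\infty\!\!dq\,\frac{k^5e^{-2k}}{(k^2+q^2)^2}\,e^{-(k^2+q^2)z}.
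\label{envelope}
\ee
Hence $C$ is decreasing and $\int_0^\infty C\,dz=3/2$. Dropping the factor $e^{-2k}$ gives $C(z)\le C_\infty z^{-3/2}$.

We also need bounds without cancellations. The kernel of $P^m$ is symmetric, stochastic and at most $Km^{-3/2}$. By interpolation, $\|P^m\|_{L^p\to L^q}\le Km^{-\frac32(1/p-1/q)}$. Since $|u|\le K(1+|r|)^{-3}$ belongs to $L^{12/11}$,
\be
\sup P^m|u|+\int|u|P^m|u|\le K(1+m)^{-5/4}.
\label{absolute}
\ee
It follows that $h=\sum_{m\ge0}P^m|u|$ is bounded and that $\int|u|h<\infty$. These are the transience properties used below.

\section{Bound for passive protocols}\label{AppPassive}

In the classical model the phase in cycle $l$ is the real part of a circular complex Gaussian variable. The correlation matrix of these variables is $\Sigma_{ll'}=C(z_{|l-l'|})e^{i\delta\tt(l-l')}$. The outcomes of any protocol depend on $\delta$ only through them, so its information is at most theirs, which is $\mathrm{tr}[(\Sigma^{-1}\partial_\delta\Sigma)^2]$ \cite{Kay}.

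By Eq.~(\ref{envelope}), $C(z)=\int e^{-\lambda z}d\mu(\lambda)$ for a probability measure $\mu$ on $\lambda>0$. The sequence $e^{-\lambda z_1|m|}$ has spectral density at least $\tanh(\lambda z_1/2)$. Thus $\Sigma\ge\lambda_0=\int\tanh(\lambda z_1/2)\,d\mu>0$, and
\be
I_\delta^\mathrm{passive}\le\frac1{\lambda_0^2}\sum_{l,l'}\tt^2(l-l')^2C(z_{|l-l'|})^2
\le\frac{2C_\infty^2}{\lambda_0^2}\frac{T_D^3T}{\tt^2}\sum_{m=1}^{T/\tt}\frac1m .
\label{harmonic}
\ee
This proves Eq.~(\ref{passive}).

\section{The pump stage}\label{AppPump}

Equation~(\ref{pump}) conserves $S_z+\sum_k\sigma_z^k$, so the nuclear state remains invariant under global rotations about $z$. The pumped state is therefore independent of $\delta$ and has no mean transverse polarization. We set $\delta=0$ in this appendix.

We represent the resets by assigning a separate sensor qubit to each cycle. For fixed trajectories, any initial sequence of cycles is then a unitary $U$ acting on the initial state $\varrho$. Write
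\[
\Delta O=U^\dagger OU-O,\qquad \|O\|_2^2=\E\,\mathrm{tr}(\varrho\,O^\dagger O).
\]
Put $w=\pi a^*/4$, and let $\vartheta_k=\sum_j|w(r_k(j))|$ be the total coupling of nucleus $k$ over the cycles in $U$.

\subsection{Action on one and two nuclei}

For Pauli operators along arbitrary axes and $k\ne k'$, we claim that
\be
\|\Delta\sigma^k\|\le2\vartheta_k,\qquad
|\mathrm{tr}(\varrho\,\Delta\sigma^k\Delta\sigma^{k'})|\le256\,\vartheta_k^2\vartheta_{k'}^2 .
\label{tagged}
\ee
Multiply the couplings of the two nuclei by $x,x'\in[0,1]$. The Dyson expansion gives $\|\partial_x^m\partial_{x'}^nU\|\le\vartheta_k^m\vartheta_{k'}^n$. Since $\Delta\sigma^k=0$ at $x=0$, the first bound follows.

Let $f(x,x')$ be the trace in Eq.~(\ref{tagged}). It vanishes at $x=0$, and so does $\partial_xf$. Indeed, at $x=0$ the operator $\partial_x\Delta\sigma^k$ is a commutator of $\sigma^k$ with terms linear in $\vec\sigma^k$, so it is traceless on spin $k$. That spin is maximally mixed, and $\Delta\sigma^{k'}$ does not act on it at $x=0$. The same holds for $x'$, whence
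\be
f(1,1)=\int_0^1\!\!\int_0^1(1-x)(1-x')\,\partial_x^2\partial_{x'}^2f\;dx\,dx' .
\ee
The function $f$ is a sum of four terms, each containing at most four evolution operators. Thus $|\partial_x^2\partial_{x'}^2f|\le4\cdot4^4\vartheta_k^2\vartheta_{k'}^2$, which proves the second bound.

Now let $O=\sum_k\vec F_k\cdot\vec\sigma^k$, where $\vec F_k$ is a real function of trajectory $k$. Equations~(\ref{poisson}) and (\ref{tagged}) give
\be
\|\Delta O\|_2^2\le4\,\cN[|F|^2\vartheta^2]+256\,\cN[|F|\vartheta^2]^2 .
\label{collective}
\ee
For the full pump stage, $\cN[\vartheta^2]\le K\sum_{j,j'}\int|u|P^{|j-j'|}|u|\le KM$. If $\vec F$ depends on the final position, the triangle inequality therefore bounds the second moment in the pumped state:
\be
\langle O^2\rangle^{1/2}\le\Big(N\int|F|^2\Big)^{1/2}+KM\sup|F| .
\label{second}
\ee

\subsection{The pump does not saturate}

Let $p_j$ be the flip probability in cycle $j$. Let $W$ and $H=S_-W+S_+W^\dagger$ refer to that cycle, and let $U$ contain the preceding ones. With $w_j=w(r(j))$, the Markov property and the symmetry of $P$ give
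\be
\cN[|w_j|\vartheta^2]\le KN^{-1/2}\sum_{m,m'\ge0}\int|u|\,P^m\big(|u|P^{m'}|u|\big)\le KN^{-1/2}\sup h\int|u|h .
\ee
Applying Eq.~(\ref{collective}) to the Hermitian and anti-Hermitian parts of $W$ shows that $\|\Delta W\|_2$ and $\|\Delta W^\dagger\|_2$ are at most $KN^{-1/2}$, for every $j$.

Let $\Pi$ project sensor $j$ onto $|\!\downarrow\rangle$. Then $\sqrt{p_j}=\|\Pi e^{-i(H+\Delta H)}\|_2$ and $\sqrt{p_0}=\|\Pi e^{-iH}\|_2$. Duhamel's formula gives
\[
|\sqrt{p_j}-\sqrt{p_0}|\le\int_0^1\|\Delta H\,e^{-isH}\|_2\,ds .
\]
Let $\varrho'$ be $\varrho$ with sensor $j$ maximally mixed. Since $\varrho\le2\varrho'$ and $\varrho'$ commutes with $H$, the squared integrand is at most
\[
2\,\E\,\mathrm{tr}[\varrho'(\Delta H)^2]=\|\Delta W\|_2^2+\|\Delta W^\dagger\|_2^2 .
\]
Hence
\be
|p_j-p_0|\le KN^{-1/2}\quad\text{for all }j .
\label{flip}
\ee

In the unpolarized state, $p_0=\langle\sin^2\sqrt{W^\dagger W}\rangle_0$. Pairing the spin operators gives $\langle W^\dagger W\rangle_0=\nu$ and $\langle(W^\dagger W)^2\rangle_0=2\nu^2+\frac N2\int|w|^4$. The inequality $\sin^2x\ge x^2-x^4/3$ then proves Eq.~(\ref{pzero}). For $0<\frms\le2$ we have $\nu<3/2$, so $p_0\ge1/K$.

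\subsection{The polarization cloud}

For fixed trajectories, let $D_{kj}$ be the change of the expectation of $\sigma_z^k$ in cycle $j$. It is the integral over the block of the expectation of $i[H,\sigma_z^k]$. This operator has norm at most $2|w(r_k(j))|$ and is linear in $\vec\sigma^k$, so its expectation would vanish if nucleus $k$ were uncoupled. Restoring the couplings of that nucleus changes the state by at most $2\vartheta_k$ in trace norm. Thus $|D_{kj}|\le4|w(r_k(j))|\vartheta_k$, with $\vartheta_k$ summed up to cycle $j$.

Define the source density $q_j$ by $\int q_jF=\E\sum_kD_{kj}F(r_k(j))$. The bound on $D_{kj}$ and the conservation law give
\be
|q_j|\le K|u|h,\qquad \int q_j=2p_j .
\label{sourcebound}
\ee
Because $D_{kj}$ depends only on the trajectories up to cycle $j$, the pumped state satisfies exactly
\be
\Big\langle\sum_kF(r_k)\sigma_z^k\Big\rangle=\sum_{j=1}^M\int q_j\,P^{M-j}F .
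\label{cloud}
\ee

\section{The readout stage}\label{AppRead}

From here on, $r_k$ denotes the position at the $\pi/2$ pulse, $t_l=l\tt$, and $\langle\cdot\rangle$ includes the average over positions. We use the cycles with $M/10\le l\le M$.

\subsection{Reduction to one nucleus}

The Kraus operators of a Qdyne cycle are $(e^{-i\hat\Phi/2}-iye^{i\hat\Phi/2})/2$. Summing over $y$, without and with the weight $y$, gives the Heisenberg maps
\be
X\mapsto\frac12\sum_{s=\pm1}e^{is\hat\Phi/2}Xe^{-is\hat\Phi/2},
\qquad
X\mapsto\frac1{2i}\sum_{s=\pm1}s\,e^{is\hat\Phi/2}Xe^{is\hat\Phi/2}.
\label{maps}
\ee
A cycle $m$ whose outcome is ignored therefore rotates each nucleus by $s_m|a|$ about $\vec a$, with a random sign common to all nuclei. We fix these signs and average over them at the end. All estimates are uniform in the signs, and they also hold if some $s_m=0$.

Given the signs and the positions $r_k$, the nuclei evolve independently. Consequently $\langle y_l\rangle=\mathrm{Im}\langle\bigotimes_k\Xi(r_k)\rangle$, where
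\be
\Xi=\alpha_l+i\vec\beta_l\cdot\vec\sigma,\qquad
\alpha_l=P^l\cos|a|,\qquad
\vec\beta_l(r)=\E_r\big[Q\mathcal R_1Q\cdots\mathcal R_{l-1}Q\,\vec b(r(l))\big].
\label{xi}
\ee
Here $\vec b=\vec a\sin|a|/|a|$, the matrix $Q$ rotates by $-\delta\tt$ about $z$, and the back-action rotations obey $\|\mathcal R_m-1\|\le|a(r(m))|$.

Put $\vec\beta_l^{\,0}=Q^lP^l\vec a$. Replace the $\mathcal R_m$ by the identity one at a time, starting from the last, and use the Markov property at time $m$. This gives
\be
|\vec\beta_l-\vec\beta_l^{\,0}|\le P^l|a|^3+\sum_{m=1}^{l-1}P^m\big(|a|\,|P^{l-m}\vec b|\big).
\label{telescope}
\ee
Since $|\vec b-\vec a|\le|a|^3$ is integrable, Eq.~(\ref{tail}) implies $|P^m\vec b|\le KN^{-1/2}m^{-3/2}$. The terms with $m\le l/2$ sum to at most $KN^{-1}l^{-3/2}\sup h$. For $m>l/2$ we bound the kernel of $P^m$ by $Kl^{-3/2}$ and obtain $KN^{-1}l^{-3/2}\int|u|h$. Therefore, for all $l\ge1$,
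\be
|\vec\beta_l-\vec\beta_l^{\,0}|\le KN^{-1}l^{-3/2},\qquad
|\vec\beta_l|\le KN^{-1/2}l^{-3/2},\qquad
|\vec\beta_l|\le P^l|a| .
\label{beta}
\ee
The vectors $\vec\beta_l$ and $\vec\beta_l^{\,0}$ are trigonometric polynomials in $\delta\tt$ of degree at most $l$, and Eq.~(\ref{beta}) holds for all $\delta$. Bernstein's inequality \cite{Zygmund} states that such a polynomial obeys $\sup|f'|\le l\sup|f|$. The three bounds thus also hold for the $\delta$ derivatives divided by $t_l$.

The matrix $\Xi$ is an average of SU(2) matrices, and $\alpha\ge1/2$ for large $N$. We may therefore write
\be
\bigotimes_k\Xi(r_k)=Ge^{iZ},\qquad
G=\prod_k\sqrt{\alpha^2+|\beta|^2}\,\Big|_{r_k}\le1,\qquad
Z=\sum_k\arctan\Big(\frac{|\beta|}{\alpha}\Big)\frac{\vec\beta\cdot\vec\sigma^k}{|\beta|}\bigg|_{r_k}.
\label{polar}
\ee
The number $G$ depends only on the positions. Equation~(\ref{absolute}) gives $N\int(P^l|a|)^2\le KM^{-5/4}$. Combining this with Eqs.~(\ref{second}) and (\ref{beta}),
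\be
\langle Z^2\rangle+\langle Z^2\rangle_0\le\frac{K}{NM}+KM^{-5/4}.
\label{zbound}
\ee
The same bound holds for the second moments of $Y=\sum_k\vec\beta_l(r_k)\cdot\vec\sigma^k$ and of $\partial_\delta Y/t_l$.

\subsection{Mean signal}

Let $g=\sqrt{\alpha^2+|\beta|^2}$. We have $0\le g-\alpha\le|\beta|^2$ and $1-\alpha\le P^l|a|$. By Eq.~(\ref{poisson}), $\E G=e^{-N\int(1-g)}$ and $\mathrm{Var}\,G\le N\int(1-g)^2$. Hence
\be
\E(G-\bar G)^2\le KM^{-5/4},\qquad
\bar G=e^{-N\int(1-\cos|a|)}=e^{-\frms^2/2}\,[1+O(1/N)].
\ee
We now use $\langle y_l\rangle=\langle G\sin Z\rangle$, the inequality $|\sin x-x|\le x^2$, and the Cauchy-Schwarz inequality. Replacing $Z$ by $Y$ in the linear term costs at most $KN\int|\beta|(1-\alpha+|\beta|)\le KM^{-5/4}$. We obtain
\be
|\langle y_l\rangle-\bar G\langle Y\rangle|\le K/M .
\label{linear}
\ee

For the derivative, $\alpha_l$ and the pumped state are independent of $\delta$, and
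\[
\partial_\delta\bigotimes_k\Xi_k=\sum_k(\partial_\delta\Xi_k)\,\Xi_k^{-1}\,Ge^{iZ}.
\]
Since $\|\Xi^{-1}-1\|\le2(1-\alpha+|\beta|)$, replacing the sum by $i\partial_\delta Y$ costs at most $Kt_lM^{-5/4}$. Replacing $Ge^{iZ}$ by $\bar G$ then costs at most
\[
\langle(\partial_\delta Y)^2\rangle^{1/2}\big(\langle Z^2\rangle^{1/2}+KM^{-5/8}\big).
\]
Thus
\be
|\partial_\delta\langle y_l\rangle-\bar G\langle\partial_\delta Y\rangle|\le Kt_l/M .
\label{linearder}
\ee

After the pulse the cloud points along $(\cos\varphi,\sin\varphi,0)$, and Eq.~(\ref{cloud}) gives $\langle Y\rangle$. Replacing $\vec\beta_l$ by $\vec\beta_l^{\,0}$, with Eqs.~(\ref{sourcebound}) and (\ref{beta}), yields
\be
\langle Y\rangle=a_0\,\mathrm{Re}\Big[e^{-i(\delta t_l+\varphi)}\sum_{j=1}^M\int q_j\,P^{M-j+l}u\Big]+O(N^{-1}M^{-1/2}).
\ee
All $q_j$ are dominated by the same integrable function. Equation~(\ref{tail}) therefore gives
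\[
\int q_jP^mu=\Big[\frac{2p_j}{3\sqrt{2\pi}}+o(1)\Big]z_m^{-3/2}
\]
uniformly in $j$. Finally, we insert Eq.~(\ref{flip}), the value $a_0=\frms\sqrt{24/(5\pi N)}$, and
\[
\sum_{j=1}^M(M-j+l)^{-3/2}=2\big[l^{-1/2}-(l+M)^{-1/2}\big]+O(M^{-3/2}).
\]
The result is Eq.~(\ref{fid}). In the chosen window $A\ge(NM)^{-1/2}/K$, so the relative error is at most $KN^{-1/2}+o(1)$. The derivative follows in the same way from Eq.~(\ref{linearder}) and the differentiated bounds (\ref{beta}).

\subsection{Correlations between readouts}

Let $l'=l+m>l$, with both cycles in the window. Using the second map in Eq.~(\ref{maps}) twice gives
\be
\langle y_ly_{l'}\rangle=\tfrac12\,\mathrm{Re}\Big\langle\bigotimes_k\Xi_-(r_k)-\bigotimes_k\Xi_+(r_k)\Big\rangle .
\ee
Here $\Xi_\pm=\alpha_\pm+i\vec\beta_\pm\cdot\vec\sigma$ is obtained by propagating
\[
e^{i\vec a\cdot\vec\sigma/2}\,(\alpha_m\pm i\vec\beta_m\cdot\vec\sigma)\,e^{i\vec a\cdot\vec\sigma/2}
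\]
from cycle $l$ back to the pulse. The functions $\alpha_m$ and $\vec\beta_m$ are those of Eq.~(\ref{xi}) for the intervening cycles.

This matrix has scalar part $\alpha_m\cos|a|\mp\vec b\cdot\vec\beta_m$. Its vector part has length at most $|a|+|\beta_m|$ and equals $\vec b\pm\vec\beta_m+\vec v$, where
\[
|v|\le|a|P^m|a|^2+|a|^2P^m|a|,\qquad \int|v|\le KN^{-3/2}.
\]
Propagation turns $\vec b$ into $\vec\beta_l$, and turns $\vec\beta_m$ into $\vec\beta_{l'}$ with $s_l=0$. The remainder is bounded by $P^l|v|$. Hence
\[
|\beta_\pm|\le KN^{-1/2}M^{-3/2},\qquad |\beta_\pm|\le P^l|a|+P^{l'}|a|,
\]
and Eqs.~(\ref{polar}) and (\ref{zbound}) apply to $\Xi_\pm$.

The positions have the same distribution with and without pumping, so
\[
|\langle G\cos Z\rangle-\langle G\cos Z\rangle_0|\le\tfrac12\big(\langle Z^2\rangle+\langle Z^2\rangle_0\big).
\]
Without pumping, $\langle\bigotimes\Xi_\pm\rangle_0=e^{-N\int(1-\alpha_\pm)}$, and therefore $|\langle y_ly_{l'}\rangle_0|\le N|\int\vec b\cdot\vec\beta_m|$. By Eq.~(\ref{envelope}),
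\[
N\int\vec a\cdot\vec\beta_m^{\,0}=\frms^2C(z_m)\cos\delta t_m .
\]
By Eq.~(\ref{telescope}), the error $e_m$ in replacing $\vec b\cdot\vec\beta_m$ with $\vec a\cdot\vec\beta_m^{\,0}$ has a sign-independent bound satisfying
\[
\sum_me_m\le KN^{-1}\int|u|^3h+KN^{-1/2}\int|u|h^2\le KN^{-1/2}.
\]
Altogether,
\be
|\langle y_ly_{l+m}\rangle|\le\frms^2C(z_m)+e_m+\frac K{NM}+KM^{-5/4}.
\ee

Let $n_l$ be the photon counts, and let $X=\sum_lf_l(n_l-\eta)$ with arbitrary real weights in the window. The Poisson readout gives
\[
\E(n_l-\eta)^2=\eta+\frac{c^2}{4}+\frac c2\langle y_l\rangle,\qquad
\E(n_l-\eta)(n_{l'}-\eta)=\frac{c^2}{4}\langle y_ly_{l'}\rangle .
\]
We bound this matrix by its largest absolute row sum and use $2\sum_{m\ge1}C(z_m)\le3T_D/\tt$. For every $\delta$,
\be
\E X^2\le\Big(\eta+\frac{c^2}4\Big)\Big[1+3\epsilon\frms^2\frac{T_D}{\tt}+KN^{-1/2}+o(1)\Big]\sum_lf_l^2 .
\label{variance}
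\ee

\subsection{Fisher information}

For any statistic $X$, the Cauchy-Schwarz inequality gives $I_\delta\ge(\partial_\delta\E X)^2/\mathrm{Var}\,X$. We choose $f_l=-t_lA(t_l)\sin(\delta t_l+\varphi)$ and hold these weights fixed when differentiating. Put $B=\sum_lt_l^2A(t_l)^2$. For $\delta\tt\notin\pi\mathbb Z$, summation by parts gives $\sum_lf_l^2=[1/2+o(1)]B$. Equation~(\ref{fid}) then yields
\[
\partial_\delta\E X\ge\frac{cB}{4}\big[1-KN^{-1/2}-o(1)\big].
\]
Together with Eq.~(\ref{variance}),
\be
I_\delta^\mathrm{pump}\ge\frac{\epsilon B}{2}\,\frac{1-KN^{-1/2}-o(1)}{1+3\epsilon\frms^2T_D/\tt},
\qquad
B=\frac{64\,p_0^2\frms^2e^{-\frms^2}}{15\pi^2N}\Big(\frac{T_D}{\tt}\Big)^3\frac{T^2}{4}\,[\kappa+o(1)].
\ee
This is Eq.~(\ref{main}).

\section{Estimation and relaxation}\label{AppEst}

\subsection{An estimator with error of order $1/T$}

Take $N$ and $M_0$ large enough that $|\mathcal E|\le1/100$ in all runs with $M\ge M_0\ge3$. Let the initial frequency interval have half-width $\omega_0\le1/(M_0\tt)$. At stage $i=0,\dots,J-1$ the interval has half-width $\omega_i=(2/3)^i\omega_0$. We tune the reference frequency to its center, and use $M=\lfloor1/(\omega_i\tt)\rfloor$, $\varphi=-\pi/2$ and $f_l=1$.

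Suppose that the remaining offset obeys $\omega_i/3\le|\delta|\le\omega_i$. Then $1/40\le|\delta t_l|\le1$ throughout the window. By Eq.~(\ref{fid}), $\E X$ has the sign of $\delta$, and its magnitude is at least a constant times $\sqrt M$. By Eq.~(\ref{variance}), $\mathrm{Var}\,X$ is at most a constant times $M$. Chebyshev's inequality shows that the average of $n$ runs has the correct sign with probability at least $0.9$, for some $n$ independent of $i$.

We take a majority vote over $4(J-i)$ such averages. By Hoeffding's inequality, it fails with probability at most $e^{-1.28(J-i)}$. If the vote is positive we keep $[-\omega_i/3,\omega_i]$, and otherwise we keep $[-\omega_i,\omega_i/3]$. Either choice is correct when $|\delta|<\omega_i/3$. The estimate is the center of the last interval.

A first failure at stage $i$ causes an error of at most $2\omega_i$. Since $(9/4)e^{-1.28}<0.63$,
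\be
\E(\hat\delta-\delta)^2\le\omega_J^2\Big[1+4\sum_{m\ge1}\big(\tfrac94e^{-1.28}\big)^m\Big]\le8\omega_J^2,
\qquad
T\le\sum_{i=0}^{J-1}\frac{8n(J-i)}{\omega_i}\le\frac{48n}{\omega_J}.
\ee
Choosing the largest $J$ allowed by the available time proves Eq.~(\ref{mse}). If restoring the unpolarized sample takes up to a fixed multiple of the run length, only $K'$ changes.

\subsection{Nuclear relaxation}

We model isotropic relaxation by giving each nucleus, independently in each cycle, a uniformly random rotation with probability $1-e^{-\tt/T_n}$. We count these rotations as part of its trajectory. In the frame that follows them, the couplings remain linear in the Pauli operators and keep their norms. Equations~(\ref{tagged})--(\ref{sourcebound}) are therefore unchanged. The averaged relaxation commutes with global rotations, so the pumped state remains axially symmetric and independent of $\delta$.

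Averaging over the rotations multiplies each spin vector by $e^{-\tt/T_n}$ per cycle. In Eq.~(\ref{cloud}) and in Appendix~\ref{AppRead}, the propagator acting on vectors thus becomes $e^{-\tt/T_n}P$. All upper bounds remain valid, and each term in the sum defining $A(t)$ acquires a factor between $e^{-T/T_n}$ and 1. For $T\le T_n$ the relative errors keep their form, and Eq.~(\ref{main}) holds with the additional factor $e^{-2T/T_n}$.

In the passive model, $C$ is multiplied by $e^{-t/T_n}$. This can only increase $\lambda_0$, and it replaces the harmonic sum in Eq.~(\ref{harmonic}) by at most
\[
\sum_{m\ge1}\frac{e^{-2m\tt/T_n}}{m}\le\log\Big(1+\frac{T_n}{2\tt}\Big).
\]
Runs of duration $T_n$ therefore exceed the passive information rate by a factor growing at least as $T_n/\log T_n$.

\begin{thebibliography}{99}
\bibitem{Staudacher} T. Staudacher \textit{et al.}, Science \textbf{339}, 561 (2013).
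\bibitem{Mamin} H. J. Mamin \textit{et al.}, Science \textbf{339}, 557 (2013).
\bibitem{Schmitt} S. Schmitt \textit{et al.}, Science \textbf{356}, 832 (2017).
\bibitem{Boss} J. M. Boss, K. S. Cujia, J. Zopes, and C. L. Degen, Science \textbf{356}, 837 (2017).
\bibitem{Glenn} D. R. Glenn \textit{et al.}, Nature \textbf{555}, 351 (2018).
\bibitem{Cohen} D. Cohen, R. Nigmatullin, O. Kenneth, F. Jelezko, M. Khodas, and A. Retzker, arXiv:1903.02348.
\bibitem{Oviedo} S. Oviedo-Casado, A. Rotem, R. Nigmatullin, J. Prior, and A. Retzker, Sci. Rep. \textbf{10}, 19691 (2020).
\bibitem{PowerLaw} N. Staudenmaier \textit{et al.}, npj Quantum Inf. \textbf{8}, 120 (2022).
\bibitem{Source} N. Staudenmaier \textit{et al.}, Phys. Rev. Lett. \textbf{131}, 150801 (2023), arXiv:2305.14881.
\bibitem{Laraoui} A. Laraoui \textit{et al.}, Nat. Commun. \textbf{4}, 1651 (2013).
\bibitem{Spohn} T. Spohn \textit{et al.}, arXiv:2503.18930.
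\bibitem{Maier} R. Maier \textit{et al.}, arXiv:2503.12954.
\bibitem{Paul} K. Paul, P. Alsina-Bol\'ivar, and J. Casanova, arXiv:2611.34321.
\bibitem{Dey} A. Dey, S. Mouradian, C. Lupo, and Z. Huang, arXiv:2411.19412.
\bibitem{Grafenstein} N. R. von Grafenstein, K. D. Briegel, P. Alsina-Bol\'ivar, J. Casanova, and D. B. Bucher, arXiv:2501.02093.
\bibitem{Acebal} P. Fern\'andez-Acebal \textit{et al.}, arXiv:1708.02427.
\bibitem{Shagieva} F. Shagieva \textit{et al.}, arXiv:1803.05608.
\bibitem{Schwartz} I. Schwartz \textit{et al.}, Sci. Rep. \textbf{9}, 6938 (2019), arXiv:1706.07134.
\bibitem{Sasaki} K. Sasaki, K. M. Itoh, and E. Abe, arXiv:1806.00177.
\bibitem{Tratzmiller} B. Tratzmiller, Q. Chen, I. Schwartz, S. F. Huelga, and M. B. Plenio, arXiv:1905.12582.
\bibitem{Pham} L. M. Pham \textit{et al.}, Phys. Rev. B \textbf{93}, 045425 (2016).
\bibitem{Higgins} B. L. Higgins \textit{et al.}, New J. Phys. \textbf{11}, 073023 (2009).
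\bibitem{Kimmel} S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A \textbf{92}, 062315 (2015).
\bibitem{Last} G. Last and M. Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{Kay} S. M. Kay, \textit{Fundamentals of Statistical Signal Processing: Estimation Theory} (Prentice Hall, 1993).
\bibitem{Zygmund} A. Zygmund, \textit{Trigonometric Series} (Cambridge University Press, 1959).
\end{thebibliography}

\end{document}
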